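\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\ord}{{\mathrm{ord}}}
\newcommand{\lcm}{{\mathrm{lcm}}}
\newcommand{\Nm}{{\mathrm{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\fm}{{\mathfrak{m}}}

\begin{document}

\title{Classifying Moore exponent sets, scattered binomials and near MDS codes with linearized trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several classification problems in coding theory ask when a linearized trinomial over $\gf(q^n)$ can have a large kernel. The known answers need $n$ to be small, or large compared with the exponents. This paper removes that restriction by constructing such trinomials from plane curves with a multiple point. For every $q$ and every $n\geq 9$, every Moore exponent set of size $3$ or $n-3$ is shown to be an arithmetic progression. This completes the classification of MRD codes with maximum idealizers in these dimensions. The same conclusion is obtained for size $k\neq 5$ when $n>3k^4$ is prime. For every $q$ and every $n\geq 11$ with $n\neq 12$, the Lunardon--Polverino binomials are shown to be the only scattered binomials without a linear term. Finally, a family of cyclic codes of length $2^h+1$ and dimension $6$ is shown to contain no near MDS codes beyond the two known subfamilies, which support $4$-designs. This was previously verified for $h\leq 100$.
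\end{abstract}

\begin{IEEEkeywords}
Cyclic code, linearized polynomial, MRD code, near MDS code, scattered polynomial.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

Let $q$ be a prime power and let $F=\gf(q^n)$. A \emph{linearized polynomial} $f=\sum_{i=0}^{n-1}a_ix^{q^i}$ over $F$ is a $\gf(q)$-linear map of $F$, and $\dim\ker f$ denotes the dimension of its kernel over $\gf(q)$. A $k$-dimensional $F$-space of such maps is a \emph{maximum rank distance} (MRD) code if $\dim\ker f\leq k-1$ for each of its nonzero members.

A subset $I$ of $\Z_n$ is a \emph{Moore exponent set} if the monomials $x^{q^i}$ with $i\in I$ span an MRD code. Up to equivalence, these are exactly the linear MRD codes of $n\times n$ matrices whose left and right idealizers both have order $q^n$ \cite{CMPZ20}. A linearized polynomial $f$ is \emph{scattered} if $\dim\ker(f+\gamma x)\leq1$ for all $\gamma\in F$. Scattered polynomials give MRD codes of dimension $2$ \cite{Sh16}. In the Hamming metric, a linear code is \emph{near MDS} if both the code and its dual miss the Singleton bound by exactly one.

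Wang, Tang and Ding \cite{WTD22} determined the weights of a family of cyclic codes of length $Q+1$ and dimension $4$ over $\gf(Q)$. They parametrized the $(Q+1)$-th roots of unity by a linear fractional map, which reduces the number of zeros of a codeword to the kernel of a linearized \emph{binomial}. We apply their idea in dimension $6$. There it produces linearized \emph{trinomials}, and the first problem below becomes a case of the second. One result on trinomials then handles all three.

\emph{Near MDS codes supporting $4$-designs.} Let $Q=2^h$, and let $s=2^i$ with $1\leq i\leq h-2$. Let $\C(s)$ be the $[Q+1,6]$ cyclic code over $\gf(Q)$ whose nonzeros are $\omega^{\pm(s-1)}$, $\omega^{\pm s}$ and $\omega^{\pm(s+1)}$, where $\omega$ has order $Q+1$. For odd $h\geq5$, Tang and Ding \cite{TD21} proved that $\C(2)$ is near MDS and supports $4$-designs. Baek and Kim \cite{BK26} recently found a second family, given by $s=2^{(h-1)/2}$, and showed that there is no other near MDS member for $h\leq100$. The question for general $h$ remained.

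\emph{Moore exponent sets.} Arithmetic progressions with difference prime to $n$ give the generalized Gabidulin codes \cite{De78,KG05}. Csajb\'ok, Marino, Polverino and Zhou \cite{CMPZ20} studied $n\leq9$. They found that $\{0,1,3\}$ is a Moore exponent set when $n=7$ and $q$ is odd, and when $n=8$ and $q\equiv1\pmod3$. Bartoli and Zhou \cite{BZ20} proved for $q>5$ that a fixed set of integers other than an arithmetic progression fails once $n$ exceeds a bound depending on that set. This leaves open the sets whose elements grow with $n$, already for size $3$.

\emph{Scattered binomials.} The known scattered binomials without a linear term are those of Lunardon and Polverino \cite{LP01,Sh16} and some examples with $n\in\{6,8\}$ \cite{CMPZ18}. The general nonexistence results \cite{BZ18,BM21,PZZ21} rely on the Hasse--Weil bound, and so need $n$ to be large compared with the exponents. Trinomials with the largest kernel allowed by their degree were studied in \cite{MM20,SZ22}.

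In this paper we settle the first problem completely. We settle the second for size $3$ and all $q$ and $n$, and the third for all $q$ and all $n\geq11$ except $n=12$. No condition is placed on the exponents.

Section~\ref{sec-prel} collects the known results that we use. Section~\ref{sec-tri} constructs trinomials with large kernels. Sections~\ref{sec-moore}, \ref{sec-scat} and \ref{sec-nmds} treat Moore exponent sets, scattered binomials and near MDS codes. Section~\ref{sec-final} summarizes the results and lists the cases left open.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
The following notation is fixed for the whole paper.
\begin{itemize}
\item $F=\gf(q^n)$, and $\phi$ is the automorphism $x\mapsto x^q$ of $F$.
\item For $e\mid n$, $\Nm_{n/e}$ is the norm from $F$ to $\gf(q^e)$.
\item A \emph{progression} is a subset $\{c,c+t,\ldots,c+(k-1)t\}$ of $\Z_n$ with $\gcd(t,n)=1$.
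\end{itemize}

\subsection{Known MRD codes}

\begin{lemma}\label{lem-known}
The following statements hold.
\begin{enumerate}
\item[{\rm (i)}] {\rm\cite{De78,KG05}} Every progression is a Moore exponent set. Translates and complements of Moore exponent sets are Moore exponent sets.
\item[{\rm (ii)}] {\rm\cite{LP01,Sh16,Za19}} Let $n\geq3$, $\gcd(a,n)=1$ and $\delta\in F^*$. Then $\delta x^{q^a}+x^{q^{n-a}}$ is scattered if and only if $\Nm_{n/1}(\delta)\neq1$.
\end{enumerate}
\end{lemma}

The statement on complements is Delsarte's theorem that the dual of an MRD code is MRD.

\subsection{Three classical theorems}

The \emph{lattice width} of a convex set in $\mathbb{R}^2$ is the least length of its image under a nonzero linear form with integer coefficients.

\begin{lemma}\label{lem-classical}
The following statements hold.
\begin{enumerate}
\item[{\rm (i)}] {\rm (Hasse norm theorem \cite{We74})} Let $K$ be a function field of one variable with full constant field $\gf(q)$. Then $z\in K^*$ is a norm from $KF$ if and only if $n$ divides $v_{\fp}(z)\deg\fp$ for every place $\fp$ of $K$.
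\item[{\rm (ii)}] {\rm (Fejes T\'oth and Makai \cite{FM74})} A convex polygon of lattice width $W$ has area at least $3W^2/8$.
\item[{\rm (iii)}] {\rm (Balasubramanian and Soundararajan \cite{BS96})} Let $A$ be a set of $N\geq5$ positive integers with greatest common divisor $1$, such that $r/\gcd(r,r')\leq N$ for all $r,r'\in A$. Then $A=\{1,\ldots,N\}$ or $A=\{L/1,\ldots,L/N\}$, where $L=\lcm(1,\ldots,N)$.
\end{enumerate}
\end{lemma}

Part (iii) also holds for $N=3$. In that case the quotient of a larger element by a smaller one is $3/2$, $2$ or $3$, so $A$ is $\{1,2,3\}$ or $\{2,3,6\}$.

\subsection{Irreducible polynomials with two prescribed values}

\begin{lemma}\label{lem-irr}
Let $c,c'\in\gf(q)^*$ and $d\geq1$. There is an irreducible polynomial of degree $d$ over $\gf(q)$ with constant term $c$ and leading coefficient $c'$. If $d\geq2$, there is also an irreducible polynomial $A$ of degree $d$ with $A(0)=c$ and $A(1)=c'$.
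\end{lemma}

\begin{proof}
Each nonzero norm is taken by $(q^d-1)/(q-1)$ elements of $\gf(q^d)$. This exceeds $\sum_{1\leq e\leq d/2}q^e$, so one of them lies in no proper subfield containing $\gf(q)$. A multiple $B$ of its minimal polynomial proves the first claim. For the second, take $A(X)=(1-X)^dB(X/(1-X))$.
\end{proof}

\section{Linearized trinomials with large kernels}\label{sec-tri}

In this section $0,a,b$ are distinct modulo $n$ and $\gcd(a,b,n)=1$. We study the trinomials $\alpha x^{q^a}+\beta x^{q^b}+\gamma x$.

\subsection{The triangle of a trinomial}

Define $\pi:\Z^2\to\Z_n$ by $\pi(u,v)=au+bv$, and let $\Lambda=\ker\pi$. This lattice has index $n$. Let $\Delta$ be the triangle with vertices $(n,0)$, $(0,n)$ and $(0,0)$, which we label $a$, $b$ and $0$. Put
$$\mu_1(u,v)=u,\qquad \mu_2(u,v)=v,\qquad \mu_3(u,v)=-u-v,$$
and let $E_\kappa$ be the side of $\Delta$ on which $\mu_\kappa$ is smallest.

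From now on, lattice points, lengths and widths refer to $\Lambda$. The sides have lengths
$$e_1=\gcd(b,n),\qquad e_2=\gcd(a,n),\qquad e_3=\gcd(a-b,n).$$
These are pairwise coprime, and $\mu_\kappa(\Lambda)=e_\kappa\Z$.

By \emph{coordinates} we mean affine coordinates $(i,j)$ that identify $\Lambda$ with $\Z^2$. In any coordinates $\Delta$ has area $n/2$. We call $j$ the \emph{height}, and call the chord of $\Delta$ at an integer height a \emph{row}. A row that is not a side and has length greater than an integer $r$ contains at least $r$ interior lattice points.

Let $W$ be the lattice width of $\Delta$, and put $\ell=n/W$. \emph{Standard coordinates} are coordinates in which the vertices have heights $0$, $j_0$ and $W$, with $0\leq j_0\leq W/2$.

\begin{lemma}\label{lem-rows}
In standard coordinates the following statements hold.
\begin{enumerate}
\item[{\rm (i)}] For some integers $t$ and $c$, the vertex with label $\iota$ has height congruent to $t\iota+c$ modulo $n$. In particular, if the heights are $0,1,2$, then $\{0,a,b\}$ is a progression whose middle term is the label at height $1$.
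\item[{\rm (ii)}] Row $j_0$ has length $\ell$, and $\ell\geq3W/4$. Hence $\ell\geq\sqrt{3n}/2$. Moreover, $W\geq2$.
\item[{\rm (iii)}] List the heights $1,\ldots,W-1$ as $j_1,j_2,\ldots$ by decreasing length of their rows. Then each set $\{j_1,\ldots,j_r\}$ consists of consecutive integers, and row $j_r$ has length at least $\ell(1-r/W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form that is integral on $\Lambda$ is $(u,v)\mapsto(xu+yv)/n$ with $x,y\in\Z$. Modulo $n$, the form $xu+yv$ vanishes on $\Lambda$, so it is a multiple of $\pi$. This gives (i).

The chord length is a linear function of the height on each side of $j_0$, and is largest at $j_0$. Its maximum is $\ell$, since the area is $n/2$. Lemma~\ref{lem-classical}(ii) gives $n\geq3W^2/4$. If $W=1$, then a side has length $n$, which is impossible. This gives (ii).

The heights at which the chord length is at least $\ell(1-r/W)$ form a closed interval of length $r$. For $r<W$ it contains at least $r$ integers strictly between $0$ and $W$. This gives (iii).
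\end{proof}

We consider Laurent polynomials $P=\sum c_{ij}X^iY^j$ over $\gf(q)$, where $(i,j)$ runs over the lattice points of $\Delta$. The \emph{multiplicity} of $P$ is its order of vanishing at $(X,Y)=(1,1)$. It does not depend on the coordinates.

Given a side $E$ of length $e$, choose coordinates in which $E$ joins $(0,0)$ to $(e,0)$ and $\Delta$ lies in $j\geq0$. Write
\begin{equation}\label{eq-side}
P=P_0(X)+P_1(X)Y+P_2(X)Y^2+\cdots.
\end{equation}
We call $P_0$ the \emph{side polynomial} of $E$. For $E_3$ we put the vertex $a$ at the origin. We say that $P$ is \emph{admissible} if its three vertex coefficients are nonzero and, for each side, one of the following holds:
\begin{itemize}
\item $P_0$ is irreducible;
\item $P_0$ is a constant times a power of an irreducible polynomial that does not divide $P_1$.
\end{itemize}
By Lemma~\ref{lem-irr}, any three nonzero vertex coefficients extend to boundary coefficients for which all side polynomials are irreducible. The next lemma chooses the interior coefficients.

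\begin{lemma}\label{lem-interp}
Let $m\geq2$, and let $j_1,\ldots,j_{m-1}$ be distinct heights such that each set $\{j_1,\ldots,j_r\}$ consists of consecutive integers. Suppose that row $j_r$ has at least $m-r+1$ interior lattice points for $1\leq r\leq m-1$. Let the boundary coefficients be given, and put $j^*=\min\{j_1,\ldots,j_{m-1}\}$. Then the interior coefficients can be chosen so that $P$ has multiplicity at least $m$, provided that one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] Row $j_m$ has an interior lattice point, where $j_m=j^*-1$ or $j_m=j^*+m-1$.
\item[{\rm (b)}] The sum of $c_{ij}\binom{j-j^*}{m-1}$ over the boundary points is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B_1=1$ and $B_r(j)=\binom{j-\min\{j_1,\ldots,j_{r-1}\}}{r-1}$ for $2\leq r\leq m$. Then $B_r$ vanishes at $j_1,\ldots,j_{r-1}$, and $B_r(j_r)=\pm1$. The multiplicity is at least $m$ if and only if
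\begin{equation}\label{eq-mult}
\sum c_{ij}\binom{i}{t}B_r(j)=0\qquad(1\leq r\leq m,\ 0\leq t\leq m-r).
\end{equation}
Start with all interior coefficients equal to zero. The equation with $r=m$ holds in case (b), and in case (a) it is met by changing one coefficient in row $j_m$.

Now take $r=m-1,\ldots,1$ in turn. The matrix $\left(\binom it\right)$, with $0\leq t\leq m-r$ and $m-r+1$ consecutive values of $i$, has determinant $1$. So the equations with index $r$ can be met by changing interior coefficients in row $j_r$. This does not disturb the equations with larger index.
\end{proof}

\subsection{From a curve to a trinomial}

In this subsection $P$ is admissible.

\begin{lemma}\label{lem-places}
The polynomial $P$ is absolutely irreducible. Let $K$ be the function field of the curve $P=0$ over $\gf(q)$, and let $z^\lambda\in K^*$ be the monomial attached to $\lambda\in\Lambda$. Then $K$ has places $\fp_1,\fp_2,\fp_3$ with
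$$v_{\fp_\kappa}(z^\lambda)\deg\fp_\kappa=\mu_\kappa(\lambda)\qquad(\lambda\in\Lambda),$$
and every $z^\lambda$ is a unit at all other places. The side polynomial of $E_\kappa$, evaluated at $X$, vanishes at $\fp_\kappa$.
\end{lemma}

\begin{proof}
The Newton polygon of a product is the Minkowski sum of those of the factors, and every summand of a triangle is homothetic to it. As the side lengths are coprime, $P$ has no proper factor over any field (cf.\ \cite{Ga01}).

Let $\fp$ be a place at which some $z^\lambda$ is not a unit. Since $P=0$ in $K$, the nonzero form $\lambda\mapsto v_\fp(z^\lambda)$ attains its minimum on the support of $P$ at least twice. Hence it does so along a side $E_\kappa$. In the coordinates of (\ref{eq-side}) this means $v_\fp(X)=0$ and $v_\fp(Y)>0$.

Write $P_0=c\psi^r$ with $\psi$ irreducible. Then $\fp$ is centered at the closed point $\psi(X)=Y=0$. By admissibility $P\notin(\psi,Y)^2$, so the curve is nonsingular there. Thus exactly one place lies over this point, and it satisfies $v_\fp(Y)\deg\fp=r\deg\psi=e_\kappa$. The formula follows, because $\mu_\kappa$ is $0$ on the exponent of $X$ and $e_\kappa$ on that of $Y$.
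\end{proof}

Let $K'=KF$, and extend $\phi$ to the automorphism of $K'$ that fixes $K$.

\begin{lemma}\label{lem-action}
There is a homomorphism $\rho$ from $\Z^2$ to the group of $K$-linear bijections of $K'$ such that
$$\rho(w)(fg)=\phi^{\pi(w)}(f)\,\rho(w)(g)\qquad(w\in\Z^2,\ f,g\in K'),$$
and $\rho(\lambda)$ is multiplication by $z^\lambda$ for $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Choose a basis $w_1,w_2$ of $\Z^2$ such that $nw_1,w_2$ is a basis of $\Lambda$. Then $\phi^{\pi(w_1)}$ generates the Galois group of $K'/K$. By Lemmas~\ref{lem-classical}(i) and \ref{lem-places}, $z^{nw_1}$ is the norm of some $\theta\in K'$. Put $\rho(w_1)(g)=\theta\,\phi^{\pi(w_1)}(g)$ and $\rho(w_2)(g)=z^{w_2}g$. These maps commute, and $\rho(w_1)^n$ is multiplication by the norm of $\theta$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm-main}
Let $P$ be admissible with multiplicity $m$. Then there are $\alpha,\beta,\gamma\in F^*$ such that
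$$\dim\ker\left(\alpha x^{q^a}+\beta x^{q^b}+\gamma x\right)\geq m$$
and $\Nm_{n/e_3}(-\alpha/\beta)$ is a root of the side polynomial of $E_3$.
\end{theorem}

\begin{proof}
Put $S=\rho(1,0)$ and $T=\rho(0,1)$. There are five steps.

\noindent{\bf Step 1: three filtrations.} Let $\cO_\kappa$ be the ring of elements of $K'$ that are regular at all places over $\fp_\kappa$. Let $\cO$ be the ring of elements that are regular at all places lying over none of $\fp_1,\fp_2,\fp_3$. These Dedekind rings are stable under $\phi$. For $t\in\Z$ define
$$M=\sum_{w\in\Z^2}\rho(w)\cO,\qquad \cL_\kappa(t)=\sum_{\mu_\kappa(w)\geq t}\rho(w)\cO_\kappa .$$
Every $z^\lambda$ is a unit of $\cO$, so $M$ is a finite sum and hence a fractional ideal of $\cO$. Choose representatives $w'$ of $\Z^2/\Lambda$ with $\mu_\kappa(w')\leq t$. By Lemma~\ref{lem-places}, $\cL_\kappa(t)$ lies in the sum of the $\rho(w')\cO_\kappa$, so it is a fractional ideal of $\cO_\kappa$. Clearly
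\begin{equation}\label{eq-shift}
\rho(w)M=M,\qquad \rho(w)\cL_\kappa(t)=\cL_\kappa(t+\mu_\kappa(w)).
\end{equation}

By (\ref{eq-shift}), the quotients $\cL_\kappa(t)/\cL_\kappa(t+1)$ have the same dimension over $F$ for all $t$. Take $\lambda\in\Lambda$ with $\mu_\kappa(\lambda)=n$. Then $\cL_\kappa(t+n)=z^\lambda\cL_\kappa(t)$ has codimension $n$ in $\cL_\kappa(t)$, by Lemma~\ref{lem-places}. So each of these quotients has dimension $1$. For $f\in K'$ with $f\neq0$, let $\ord_\kappa f$ be the largest $t$ with $f\in\cL_\kappa(t)$.

\noindent{\bf Step 2: a dimension count.} Put
$$V(t_1,t_2,t_3)=M\cap\cL_1(t_1)\cap\cL_2(t_2)\cap\cL_3(t_3).$$
This is the Riemann--Roch space of a divisor of $K'$ whose degree is a constant plus $d=-(t_1+t_2+t_3)$. By (\ref{eq-shift}), its dimension over $F$ depends only on $d$. Call it $D(d)$.

The spaces $V(1,0,-d)$ and $V(0,1,-d)$ lie in $V(0,0,-d)$ and meet in $V(1,1,-d)$. Hence
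$$D(d)-D(d-1)\geq D(d-1)-D(d-2).$$
By the Riemann--Roch theorem, $D(d)=0$ for all small $d$ and $D(d)-D(d-1)=1$ for all large $d$. Therefore there is an integer $d_0$ with
\begin{equation}\label{eq-dim}
D(d)=\max\{0,\,d-d_0+1\}\qquad(d\in\Z).
\end{equation}

\noindent{\bf Step 3: the trinomial.} Let $f_0$ span $V(0,0,-d_0)$. Since $D(d_0-1)=0$, the triples $(\ord_1,\ord_2,\ord_3)$ of $f_0$, $Sf_0$ and $Tf_0$ are
$$(0,0,-d_0),\qquad(1,0,-d_0-1),\qquad(0,1,-d_0-1).$$
So these elements are pairwise independent over $F$, and they lie in the $2$-dimensional space $V(0,0,-d_0-1)$. Thus there are $\alpha,\beta,\gamma\in F^*$ with
\begin{equation}\label{eq-rel}
\alpha Sf_0+\beta Tf_0+\gamma f_0=0.
\end{equation}

For $r\geq0$, the elements $f_0,Sf_0,\ldots,S^rf_0$ lie in $V(0,0,-d_0-r)$ and have distinct values of $\ord_1$. By (\ref{eq-dim}) they form a basis of this space. Every element of $M$ is moved into such a space by some $\rho(w)$. Hence the elements $\rho(w)f_0$ span $M$ over $F$.

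\noindent{\bf Step 4: the kernel.} Let $\fm$ be the ideal of $\cO$ generated by $X-1$ and $Y-1$. It contains every $z^\lambda-1$. The multiplicity of a plane curve at a point is the sum of the multiplicities of its branches there \cite[Chapter 7]{Fu69}. That is, the common zero divisor of $X-1$ and $Y-1$ has degree $m$. Since $M$ is an invertible $\cO$-module,
$$\dim_FM/\fm M=\dim_F\cO/\fm=m.$$

The maps $\rho(w)$ preserve $\fm M$, and $\Lambda$ acts trivially on $M/\fm M$. So $\Z^2/\Lambda\cong\mathrm{Gal}(F/\gf(q))$ acts semilinearly on this quotient. By Galois descent, we may identify the quotient with $F^m$ in such a way that $\rho(w)$ acts as $\phi^{\pi(w)}$ on each coordinate.

Let $(x_1,\ldots,x_m)$ be the image of $f_0$. By (\ref{eq-rel}), each $x_r$ is a root of $\alpha x^{q^a}+\beta x^{q^b}+\gamma x$. A linear relation over $\gf(q)$ among the $x_r$ would hold for the image of every $\rho(w)f_0$. By Step 3 it would then hold on all of $F^m$. So $x_1,\ldots,x_m$ are linearly independent over $\gf(q)$.

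\noindent{\bf Step 5: the norm.} The map $TS^{-1}$ acts $\phi^{b-a}$-semilinearly on the line $\cL_3(-d_0-1)/\cL_3(-d_0)$. This line is spanned by the class of $Sf_0$. By (\ref{eq-rel}), $TS^{-1}$ multiplies that class by $-\alpha/\beta$. Hence $(TS^{-1})^{n/e_3}$ acts as the scalar $\Nm_{n/e_3}(-\alpha/\beta)$.

This power is multiplication by the monomial $X$ of (\ref{eq-side}) for the side $E_3$. Since $P_0(X)$ vanishes at $\fp_3$, it acts nilpotently on the line. So the scalar is a root of $P_0$.
\end{proof}

\begin{example}\label{ex-eight}
For $n=8$ and exponents $\{0,1,3\}$, the triangle has vertices $(4,-1)$, $(0,0)$ and $(0,2)$ in suitable coordinates. The polynomial
$$P=1-4X+6X^2+(1-4X)Y+Y^2-X^4Y^{-1}$$
has multiplicity at least $3$. Its only side polynomial of degree greater than $1$ is $1+Y+Y^2$, and $P$ is admissible exactly when $q\not\equiv1\pmod3$. So $\{0,1,3\}$ is not a Moore exponent set for these $q$, in agreement with {\rm\cite{CMPZ20}}.
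\end{example}

\begin{remark}
{\em Two comments describe the origin of the construction.
\begin{itemize}
\item Recovering a linear operator from a curve and a line bundle is a known method. See Beauville \cite{Be00} for determinantal equations. See Kenyon and Okounkov \cite{KO06} and Fock \cite{Fo15} for the dimer model, in which the hexagonal lattice gives three-term operators. Theorem~\ref{thm-main} is a Frobenius-twisted version of this method.
\item The method needs a line bundle outside the theta divisor, which could be hard to find over a small field. Step 2 shows that the twist makes this condition automatic. For this reason no lower bound on $q$ is needed.
\end{itemize}}
\end{remark}

\section{Moore exponent sets}\label{sec-moore}

\subsection{Sets of size three}

\begin{theorem}\label{thm-moore}
Let $q$ be any prime power and let $n\geq9$. A subset of $\Z_n$ of size $3$ or $n-3$ is a Moore exponent set if and only if it is a progression.
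\end{theorem}

\begin{proof}
The complement of a progression is a progression. So by Lemma~\ref{lem-known}(i), it suffices to derive a contradiction from a Moore exponent set $\{0,a,b\}$ that is not a progression.

The kernel of $x^{q^i}-x^{q^j}$ has dimension $\gcd(i-j,n)$, so $e_1,e_2,e_3\leq2$. If $\gcd(a,b,n)=2$, then the trinomials are $\gf(q^2)$-linear. A nonzero one vanishes on two given $\gf(q^2)$-independent elements, and its kernel has dimension at least $4$. Hence $\gcd(a,b,n)=1$.

The side lengths are therefore $1,1,1$ for odd $n$ and $1,1,2$ for even $n$. By Pick's theorem, $\Delta$ has $g=\lfloor(n-1)/2\rfloor$ interior lattice points. Also $n\neq12$. Indeed, for $n=12$ two of the three cyclic differences of $\{0,a,b\}$ are units whose sum is divisible by neither $3$ nor $4$. Such units are equal, which gives a progression.

We use standard coordinates. As $\ell\geq\sqrt{27}/2>2$, row $j_0$ is not a side. So $j_0\geq1$, and $W\geq3$ by Lemma~\ref{lem-rows}(i). Row $j_0$ starts at a vertex and has $\lceil\ell\rceil-1$ interior lattice points. By Theorem~\ref{thm-main}, it is enough to find an admissible $P$ of multiplicity at least $3$.

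\noindent{\bf Case 1:} $W\geq4$. Lemma~\ref{lem-rows}(ii) and $n\neq12$ give $n\geq13$ and $\ell>3$. Choose irreducible side polynomials.

If $W-j_0\geq3$, then rows $j_0$, $j_0+1$ and $j_0+2$ have lengths greater than $3$, $2$ and $1$. So Lemma~\ref{lem-interp}(a) applies.

Otherwise $W=4$ and $j_0=2$. Rows $1$ and $3$ have length $n/8>1$, and together they have $g-\lceil n/4\rceil+1\geq3$ interior lattice points. So one of them has at least two and the other at least one. Again Lemma~\ref{lem-interp}(a) applies.

\noindent{\bf Case 2:} $W=3$. Here $j_0=1$. The side from height $0$ to height $3$ has length dividing $3$, hence length $1$. So row $1$ does not end at a lattice point of that side, which means that $3\nmid n$.

Suppose that $n\geq11$. Row $1$ has $\lceil n/3\rceil-1\geq3$ interior lattice points, and row $2$ has $g-\lceil n/3\rceil+1\geq2$. Give the vertices at heights $0$ and $3$ the coefficients $-1$ and $1$, and choose irreducible side polynomials. Then Lemma~\ref{lem-interp}(b) applies.

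Suppose that $n=10$. The side of length $2$ joins heights $1$ and $3$, so in suitable coordinates the vertices are $(5,-1)$, $(0,0)$ and $(0,2)$. For every $t\in\gf(q)$ the polynomial
$$P=3+10(X-1)+10(X-1)^2+t(X-1)^3+(2-5X)Y+Y^2-X^5Y^{-1}$$
has multiplicity at least $3$. The side of length $2$ has side polynomial $Y^2+2Y+3-t$. For odd $q$, this is irreducible when $t-2$ is a nonsquare. For even $q$, take $t=0$. Then $P=(1+Y)^2+XY+X^5Y^{-1}$, which is admissible because $1+Y$ does not divide $Y$.
\end{proof}

\subsection{Larger sets in prime degree}

\begin{theorem}\label{thm-prime}
Let $q$ be any prime power, let $k\geq4$ with $k\neq5$, and let $n>3k^4$ be prime. A subset of $\Z_n$ of size $k$ or $n-k$ is a Moore exponent set if and only if it is a progression.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-known}(i), it suffices to show that a Moore exponent set $I$ of size $k$ is a progression. Take any three elements of $I$, translate one of them to $0$, and form their triangle. Its sides have length $1$, and $\ell\geq\sqrt{3n}/2>2k$. So its vertices have distinct heights in standard coordinates.

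We claim that $W\leq k-1$. Suppose that $W\geq k$. By Lemma~\ref{lem-rows}(iii), for $r\leq\min\{k,W-1\}$ row $j_r$ has length at least
$$\ell\left(1-\frac rW\right)\geq\ell\cdot\frac{k-r+1}{2k}>k-r+1.$$
If $W>k$, then Lemma~\ref{lem-interp}(a) applies with $m=k$. If $W=k$, give the vertices at heights $0$ and $k$ the coefficients $1$ and $(-1)^k$, and apply Lemma~\ref{lem-interp}(b). In both cases Theorem~\ref{thm-main} gives a word of the code whose kernel has dimension at least $k$. This contradiction proves the claim.

The rest is arithmetic. The claim and Lemma~\ref{lem-rows}(i) say that any three elements of $I$ are an affine image modulo $n$ of three distinct integers in $[0,k-1]$. After an affine change of $\Z_n$, assume that $0,1\in I$. Then each element of $I$ is the reduction of a fraction whose numerator and denominator have absolute value at most $k-1$. Let $R$ be the set of these $k$ fractions.

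Take $r_1,r_2,r_3\in R$, with corresponding integers $h_1,h_2,h_3\in[0,k-1]$. Then
$$(h_2-h_3)r_1+(h_3-h_1)r_2+(h_1-h_2)r_3\equiv0\pmod n.$$
After clearing denominators, the left side is an integer of absolute value at most $3(k-1)^4<n$. So it is zero. Consequently, for $r<r'<r''$ in $R$, the numerator of $(r''-r)/(r'-r)$ in lowest terms is at most $N=k-1$.

Translate and scale $R$ to $\{0\}\cup A$, where $A$ consists of positive integers with greatest common divisor $1$. By Lemma~\ref{lem-classical}(iii) and the sentence after it, $A$ is $\{1,\ldots,N\}$ or $\{L/1,\ldots,L/N\}$. In the second case the triple $L/N<L/(N-1)<L$ gives the quotient $(N-1)^2>N$, which is impossible. So $R$ is an arithmetic progression, and $I$ is a progression.
\end{proof}

\section{Scattered binomials}\label{sec-scat}

Here the side polynomial of $E_3$ is dictated by the binomial and may be a proper power. The following lemma lets us restore admissibility in that case.

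\begin{lemma}\label{lem-three}
With the notation of Section~\ref{sec-tri}, let $n\geq14$ and $e=e_3\geq2$. Use coordinates in which $E_3$ is at height $0$ and $\Delta$ lies above it. Then $\Delta$ has three consecutive interior lattice points on a line, with heights either $1,1,1$ or $1,2,3$.
\end{lemma}

\begin{proof}
Let the vertices be $(0,0)$, $(e,0)$ and $(t,H)$, where $H=n/e\geq2$. After a shear, $0\leq t<H$. The interior points at height $j$, for $0<j<H$, are given by
$$tj/H<i<e+(t-e)j/H.$$

Row $1$ has length $e-e/H$. Since $eH\geq14$, this exceeds $3$ when $e\geq4$, unless $e=H=4$. In that case it equals $3$, and $t$ is odd because the side lengths are coprime. So row $1$ has three interior lattice points whenever $e\geq4$.

It remains to treat $e=3$ with $H\geq5$, and $e=2$ with $H\geq7$.

\noindent{\bf Case 1:} $t\leq e$. After the reflection $i\mapsto e-i$ we may assume that $t\leq1$. Then $(1,1)$, $(1,2)$ and $(1,3)$ are interior points.

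\noindent{\bf Case 2:} $t>e$. If $e=3$, then $(1,1)$, $(2,1)$ and $(3,1)$ are interior points. If $e=2$, the map $i\mapsto2-i+j$ replaces $t$ by $H+2-t$, so we may assume that $3\leq t\leq H/2+1$. Then $(2,1)$, $(2,2)$ and $(2,3)$ are interior points.
\end{proof}

\begin{theorem}\label{thm-scat}
Let $q$ be any prime power, and let $n\geq11$ with $n\neq12$. Let $a$ and $b$ be distinct integers in $[1,n-1]$, and let $\delta\in F^*$. Then $f=\delta x^{q^a}+x^{q^b}$ is scattered if and only if
$$a+b=n,\qquad\gcd(a,n)=1,\qquad\Nm_{n/1}(\delta)\neq1.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-known}(ii), we may assume that the conditions $a+b=n$ and $\gcd(a,n)=1$ do not both hold, and we must show that $f$ is not scattered.

If $d=\gcd(a,b,n)>1$, then $f(x)-f(1)x$ vanishes on $\gf(q^d)$. So assume that $d=1$. Put $e=e_3$ and $\nu=\Nm_{n/e}(-\delta)$. If $\nu=1$, then $\dim\ker f=e$ by Hilbert's Theorem 90. So assume also that $\nu\neq1$ when $e\geq2$.

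We look for an admissible $P$ of multiplicity at least $2$ whose side polynomial on $E_3$ is
$$\chi(X)=\prod_{r=0}^{e-1}\left(X-\nu^{q^r}\right).$$
This is a power of the minimal polynomial of $\nu$. It fixes nonzero coefficients at the vertices $a$ and $b$. We first arrange that $P$ has multiplicity at least $2$ and that the other two side polynomials are irreducible. We use standard coordinates.

\noindent{\bf Case 1:} $W\geq3$. Lemma~\ref{lem-rows}(ii) and the hypothesis on $n$ give $\ell>3$. By Lemma~\ref{lem-rows}(iii), rows $j_1$ and $j_2$ have lengths greater than $2$ and $1$. Give the vertex $0$ any nonzero coefficient, and apply Lemmas~\ref{lem-irr} and \ref{lem-interp}(a).

\noindent{\bf Case 2:} $W=2$. Row $1$ has length at least $n/4>2$. By Lemma~\ref{lem-interp}(b), it suffices to make the sums of the coefficients at heights $0$ and $2$ equal. The vertex $0$ is not at height $1$, by Lemma~\ref{lem-rows}(i) and our first assumption.

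Suppose that the vertex $0$ is the only vertex at its height. The opposite extreme row is then a vertex of $E_3$ or the whole of $E_3$. In the second case $e=n/2$, so $\chi(1)\neq0$. In both cases the sum along that row is nonzero. Take it as the coefficient of the vertex $0$, and apply Lemma~\ref{lem-irr}.

Otherwise a side of length $n/2$ at height $0$ joins the vertex $0$ to one end of $E_3$, and the other end of $E_3$ is at height $2$. We need an irreducible polynomial for this side with prescribed nonzero values at $0$ and $1$. The second part of Lemma~\ref{lem-irr} supplies it, and the first part supplies the remaining side.

We now deal with admissibility at $E_3$. Nothing is needed if $e=1$. If $e\geq2$, then $n$ is composite, so $n\geq14$. Write $P$ as in (\ref{eq-side}) for $E_3$. If $P_1(\nu)\neq0$, then $P$ is admissible. If $P_1(\nu)=0$, add $1,-2,1$ to the coefficients at the three points of Lemma~\ref{lem-three}. This adds a monomial times $(z^\lambda-1)^2$, so the multiplicity remains at least $2$ and the boundary is unchanged. It adds to $P_1$ either a monomial or a monomial times $(X-1)^2$. Since $\nu\neq0,1$, the new $P$ is admissible.

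Theorem~\ref{thm-main} now gives a trinomial $\alpha x^{q^a}+x^{q^b}+\gamma x$ whose kernel has dimension at least $2$, with $\Nm_{n/e}(-\alpha)$ conjugate to $\nu$. Applying a power of $\phi$ to the coefficients, we may assume that this norm equals $\nu$. Then $\delta/\alpha$ has norm $1$, so $\delta/\alpha=\xi^{q^a-q^b}$ for some $\xi\in F^*$. Replacing $x$ by $\xi x$ and dividing by $\xi^{q^b}$ turns the trinomial into $f+\gamma'x$ with $\gamma'\in F$. Hence $f$ is not scattered.
\end{proof}

\begin{example}
Let $n=8$, let $q$ be odd, and let $\delta^2=-1$. Then $\delta x^q+x^{q^5}$ is scattered {\rm\cite{CMPZ18}}. Here $\chi=(X+1)^4$, and
$$P=(X+1)^4-16X(X+1)Y+16XY^2$$
has multiplicity $2$. It is not admissible, since $X+1$ divides $P_1$. So the condition on $P_1$ cannot be dropped from Theorem~\ref{thm-main}.
\end{example}

\section{Near MDS codes of length $2^h+1$}\label{sec-nmds}

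Let $Q=2^h$ and $s=2^i$ with $1\leq i\leq h-2$, and put $\sigma=2s$. Let $\C(s)$ be as in Section~\ref{sec-intro}. The next lemma is the substitution of \cite{WTD22}, applied in dimension $6$.

\begin{lemma}\label{lem-cayley}
The code $\C(s)$ has the same minimum distance and dual distance as the code over $\gf(Q^2)$ whose words are the polynomials
$$A(x)+x^\sigma B(x),\qquad\deg A\leq2,\ \deg B\leq2,$$
evaluated on $\gf(Q)\cup\{\infty\}$. The value at $\infty$ is the coefficient of $x^{\sigma+2}$.
\end{lemma}

\begin{proof}
Extending scalars to $\gf(Q^2)$ changes neither distance. The extended code is spanned by the functions $u^{\pm(s-1)}$, $u^{\pm s}$ and $u^{\pm(s+1)}$ on the $(Q+1)$-th roots of unity. Multiplication by $u^{s+1}$ turns these into $u^{r+\epsilon\sigma}$, with $r\in\{0,1,2\}$ and $\epsilon\in\{0,1\}$.

Fix $\xi\in\gf(Q^2)\setminus\gf(Q)$. The map $x\mapsto u=(x+\xi)/(x+\xi^Q)$ is a bijection from $\gf(Q)\cup\{\infty\}$ onto these roots of unity, and it sends $\infty$ to $1$. Since $\sigma$ is a power of $2$,
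$$(x+\xi^Q)^{\sigma+2}\,u^{r+\epsilon\sigma}=(x+\xi)^r(x+\xi^Q)^{2-r}(x^\sigma+\xi^\sigma)^\epsilon(x^\sigma+\xi^{Q\sigma})^{1-\epsilon}.$$
These six polynomials are monic of degree $\sigma+2$ and form a basis of the stated space.
\end{proof}

\begin{theorem}\label{thm-nmds}
Let $h\geq9$. If $\C(s)$ is near MDS, then $h$ is odd and $s\in\{2,2^{(h-1)/2}\}$.
\end{theorem}

\begin{proof}
If $\C(s)$ is near MDS, then its nonzero words have at most $6$ zeros and its dual distance is $6$. Write $\sigma=2^j$, where $2\leq j\leq h-1$. The code of Lemma~\ref{lem-cayley} contains every trinomial $\alpha x^{2^j}+\beta x^2+\gamma x$ over $\gf(Q)$. A kernel of dimension $3$ over $\gf(2)$ would give $9$ zeros, including $\infty$. So $\{0,1,j\}$ is a Moore exponent set for $(q,n)=(2,h)$.

By Theorem~\ref{thm-moore}, it is a progression. According as its middle term is $0$, $1$ or $j$, there are three cases.

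\noindent{\bf Case 1:} $j=h-1$. Put $x=t^2$, so that $x^\sigma=t$ on $\gf(Q)$. The words become $A(t^2)+tB(t^2)$, which are all polynomials of degree at most $5$. So the code is MDS, a contradiction.

\noindent{\bf Case 2:} $j=2$, that is, $s=2$. Suppose that $h$ is even. On the five points of $\gf(4)\cup\{\infty\}$ each word agrees with $A(x)+xB(x)$, whose degree is at most $3$. So these five coordinates are dependent, a contradiction. Hence $h$ is odd.

\noindent{\bf Case 3:} $2j\equiv1\pmod h$. Then $h$ is odd and $j=(h+1)/2$, so $s=2^{(h-1)/2}$.
\end{proof}

\begin{remark}
{\em Theorem~\ref{thm-nmds} combines with earlier work as follows.
\begin{itemize}
\item The two remaining values of $s$ do give near MDS codes, by \cite{TD21} and \cite{BK26}. The range $h\leq8$ is covered by \cite{BK26}.
\item Baek and Kim also showed that every $[Q+1,6]$ code with a monomial action of $\mathrm{PGL}(2,Q)$, inducing the natural action on the projective line, is equivalent to a member of this cyclic family. So there is no third infinite family of near MDS codes with these parameters and this symmetry.
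\end{itemize}}
\end{remark}

\section{Summary and concluding remarks}\label{sec-final}

\subsection{Summary of the results}

The results of this paper are listed below.
\begin{itemize}
\item Theorem~\ref{thm-main} turns an admissible curve with a point of multiplicity $m$ into a linearized trinomial whose kernel has dimension at least $m$. It holds over every finite field.
\item Theorem~\ref{thm-moore}, together with the results of \cite{CMPZ20} for $n\leq8$, classifies the MRD codes with maximum idealizers of dimensions $3$ and $n-3$ for all $q$ and $n$. Theorem~\ref{thm-prime} treats dimension $k\neq5$ in prime degree $n>3k^4$. Unlike the bound in \cite{BZ20}, this bound depends only on $k$.
\item Theorem~\ref{thm-scat} classifies the scattered binomials without a linear term for all $q$ and all $n\geq11$ with $n\neq12$.
\item Theorem~\ref{thm-nmds} extends the classification in \cite{BK26} from $h\leq100$ to all $h$.
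\end{itemize}

\subsection{Two open problems}

We have not classified Moore exponent sets of every size. Theorem~\ref{thm-prime} omits $k=5$ because Lemma~\ref{lem-classical}(iii) has the further solution $\{2,3,4,6\}$ when $N=4$. Theorem~\ref{thm-scat} omits $n\in\{9,10,12\}$, where the conclusion of Lemma~\ref{lem-three} fails for some triangles.

\begin{open}
Is every Moore exponent set a progression when $n\geq10$?
\end{open}

\begin{open}
Does Theorem~\ref{thm-scat} also hold for $n\in\{9,10,12\}$?
\end{open}

\end{document}
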